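# Amenability of central group algebras and central Fourier algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a compact group $G$, we prove that each of the algebras $ZL^1(G)$ and $ZA(G)$ is amenable if and only if $G$ has an open abelian subgroup. This settles conjectures of Azimifard–Samei–Spronk and of Alaghmandan–Spronk. We also determine when $ZL^1(G)$ is amenable for all discrete groups, and for all locally compact groups with relatively compact conjugacy classes.

## 1. Introduction

A commutative Banach algebra $A$ is *amenable* if it has a bounded approximate diagonal [11]. This is a bounded net $(m_\alpha)$ in $A\widehat\otimes A$ such that
$$a\cdot m_\alpha-m_\alpha\cdot a\to0,\qquad \operatorname{mult}(m_\alpha)\,a\to a\qquad(a\in A).$$
The infimum of the bounds of such nets is the amenability constant $\mathrm{AM}(A)$. It is $\infty$ if $A$ is not amenable.

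Let $ZL^1(G)$ be the centre of the group algebra of a locally compact group $G$. For compact $G$, let $ZA(G)$ be the algebra of class functions in the Fourier algebra $A(G)$.

### Previous results

**The algebra $ZL^1(G)$ for compact $G$.** Azimifard, Samei and Spronk conjectured that it is amenable exactly when $G$ has an open abelian subgroup [6, Conjecture 0.1]. They proved non-amenability for connected nonabelian groups and for infinite products of finite nonabelian groups. Alaghmandan and Crann [4] proved that an open abelian subgroup is sufficient. For finite nonabelian groups, Choi [9] proved the sharp bound $\mathrm{AM}(ZL^1(G))\ge7/4$.

**The algebra $ZA(G)$.** Alaghmandan and Spronk [5] proved that an open abelian subgroup is sufficient for amenability, and conjectured the converse. They proved non-amenability when the identity component is nonabelian, and for infinite products of finite nonabelian groups. In September 2026, Vujičić [21] added the groups $R^d\rtimes GL_d(R)$ for compact discrete valuation rings $R$. That paper records both conjectures as open.

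**Discrete groups.** Stegmeir [20] showed that $Z\ell^1(G)$ is amenable if $[G,G]$ is finite. Alaghmandan, Choi and Samei [3] asked whether the converse holds for FC groups, that is, groups whose conjugacy classes are all finite. They proved it for restricted direct products of finite groups. Alaghmandan [2] proved non-amenability for infinite FC groups whose class sizes tend to infinity.

### New results

**Theorem A.** *For a compact group $G$, the following are equivalent:*

1. *$ZL^1(G)$ is amenable;*
2. *$ZA(G)$ is amenable;*
3. *$G$ has an open abelian subgroup.*

*Moreover, if $G$ has irreducible representations of degrees $d_1,\dots,d_r$ with $d_{j+1}\ge2d_j$, then*
$$\mathrm{AM}(ZL^1(G))\ge\tfrac35\,r.$$

The implications (1)⇒(3) and (2)⇒(3) and the estimate are new. For every $r$, the estimate is sharp up to a factor $5/3$ (Section 4).

**Theorem B.** *For any discrete group $G$, the algebra $Z\ell^1(G)$ is amenable if and only if the finite conjugacy classes of $G$ have bounded size. In particular, for an FC group it is amenable if and only if $[G,G]$ is finite.*

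A *character* of a locally compact group is an extreme point of the set of continuous positive definite class functions $\psi$ with $\psi(e)=1$.

**Theorem C.** *Let $G$ be a locally compact group with relatively compact conjugacy classes, and let $K=\overline{[G,G]}$. Then $ZL^1(G)$ is amenable if and only if both of the following hold.*

1. *$K$ is compact.*
2. *There are an integer $n$ and finitely many open subgroups $S_1,\dots,S_\ell\supseteq K$ with the following property. For every character $\psi$ there is an $i$ such that $\psi$ vanishes off $S_i$ and $\psi|_{S_i}$ is the normalized trace of a unitary representation of dimension at most $n$.*

We do not treat locally compact groups outside these classes.

### Method

We recall the identifications that Alaghmandan [1] used to study Segal algebras. The dual $\widehat G$ of a compact group is a discrete commutative hypergroup with Haar weight $h(\pi)=d_\pi^2$, and there are isometric isomorphisms
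$$ZL^1(G)\cong A(\widehat G),\qquad ZA(G)\cong\ell^1(\widehat G).\tag{1}$$
Under (1), both conjectures say that amenability forces the Haar weight to be bounded. We prove this for hypergroups.

The new observation is that all slices of an approximate diagonal are dominated by a single integrable function. Haar weights of very different sizes then use up essentially different parts of the mass of this function. Averaging over Leptin sets, which also appear in [1], constructs the diagonal in Theorem C.

## 2. Two lemmas

Slicing an approximate diagonal by a multiplicative functional is standard; see [12]. The point of the first lemma is the common majorant.

**Lemma 1.** *Let $A$ be a commutative Banach algebra whose underlying Banach space is a closed subspace of some $L^1(X)$, and let $\mathrm{AM}(A)<C<\infty$. There is a net of functions $W_\alpha\ge0$ with $\|W_\alpha\|_1\le C$ and the following property. For every nonzero multiplicative functional $\psi$ on $A$ there are $f^\psi_\alpha\in A$ with*
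$$|f_\alpha^\psi|\le W_\alpha,\qquad \psi(f_\alpha^\psi)\to1,\qquad \|af_\alpha^\psi-\psi(a)f_\alpha^\psi\|\to0\quad(a\in A).$$

*Proof.* Take an approximate diagonal $m_\alpha=\sum_k a_{\alpha k}\otimes b_{\alpha k}$ with $\sum_k\|a_{\alpha k}\|\|b_{\alpha k}\|\le C$. Put
$$W_\alpha=\sum_k\|b_{\alpha k}\|\,|a_{\alpha k}|,\qquad f_\alpha^\psi=\sum_k\psi(b_{\alpha k})\,a_{\alpha k}.$$
Since $\|\psi\|\le1$, we have $|f_\alpha^\psi|\le W_\alpha$. Also $\psi(f_\alpha^\psi)=\psi(\operatorname{mult}m_\alpha)\to1$, and
$$af_\alpha^\psi-\psi(a)f_\alpha^\psi=(\mathrm{id}\otimes\psi)(a\cdot m_\alpha-m_\alpha\cdot a)\to0.\qquad\square$$

**Lemma 2.** *Let $q>1$. If $t_1,\dots,t_r>0$ satisfy $t_{j+1}\ge qt_j$, and $0\le s_j\le1$, then*
$$\sum_j t_js_j^2\le\frac{q+1}{q-1}\max_j t_js_j.$$

*Proof.* Let $w=\max_jt_js_j$; we may assume $w>0$. With $y_j=t_j/w$ we have $t_js_j^2\le w\min(y_j,1/y_j)$.

Let $a$ be the largest $y_j$ that is at most $1$, and let $b$ be the largest $1/y_j$ that is less than $1$. Take either to be $0$ if there is no such term. Then $ab\le1/q$, so $a+b\le1+ab\le1+1/q$. Summing two geometric series gives
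$$\sum_j\min(y_j,1/y_j)\le\frac{a+b}{1-1/q}\le\frac{q+1}{q-1}.\qquad\square$$

## 3. Amenability bounds the Haar weight

Let $H$ be a discrete commutative hypergroup [8] with identity $e$ and involution $x\mapsto\bar x$. Thus $\ell^1(H)$ is a commutative Banach algebra in which each $\delta_x*\delta_y$ is a probability measure. This measure charges $e$ exactly when $y=\bar x$. The Haar weight is
$$h(x)=h(\bar x)=1/(\delta_x*\delta_{\bar x})(e).$$

Let $X$ be the dual of $H$ with its Plancherel measure, and put $\psi_x(\gamma)=\gamma(x)$ for $\gamma\in X$. Then
$$|\psi_x|\le1,\qquad \int_X\psi_x\overline{\psi_y}=\frac{\delta_{xy}}{h(x)}.\tag{2}$$
The Fourier space $A(H)$ is isometric to $L^1(X)$, with $f\in L^1(X)$ corresponding to the function $x\mapsto\int f\psi_x$ [18].

**Theorem 3.** *Suppose that $A(H)$ is a Banach algebra under pointwise multiplication. If $q>1$ and $x_1,\dots,x_r\in H$ satisfy $h(x_{j+1})\ge q\,h(x_j)$, then*
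$$\mathrm{AM}(A(H))\ge\frac{q-1}{q+1}\,r.$$
*In particular, if $A(H)$ is amenable then $h$ is bounded.*

*Proof.* Identify $A(H)$ with $L^1(X)$ and write $*$ for the resulting product. Evaluation at $x$ is the multiplicative functional $\psi_x(f)=\int f\psi_x$. By (2), the element $e_x=h(x)\overline{\psi_x}$ corresponds to the indicator of $\{x\}$. Hence
$$e_x*f=\psi_x(f)\,e_x,\qquad\psi_x(e_x)=1.\tag{3}$$

Let $\mathrm{AM}(A(H))<C<\infty$, and let $f^x_\alpha$ be the elements that Lemma 1 provides for $\psi_x$. Then $e_x*f_\alpha^x-f_\alpha^x\to0$. By (3), $e_x*f_\alpha^x\to e_x$. So $f_\alpha^x\to e_x$ in $L^1(X)$, and
$$\int_X\max_j|e_{x_j}|=\lim_\alpha\int_X\max_j|f^{x_j}_\alpha|\le C.$$
Now apply Lemma 2 pointwise, with $t_j=h(x_j)$ and $s_j=|\psi_{x_j}|$:
$$r=\int_X\sum_jh(x_j)|\psi_{x_j}|^2\le\frac{q+1}{q-1}\int_X\max_j|e_{x_j}|\le\frac{q+1}{q-1}\,C.\qquad\square$$

For $H=\widehat G$ this proof can be read directly in $ZL^1(G)\subseteq L^1(G)$. Take $\psi_\pi=\chi_\pi/d_\pi$ and $e_\pi=d_\pi\overline{\chi_\pi}$. Then (2) and (3) are the usual Schur relations.

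**Theorem 4.** *Suppose that*
$$h(z)\le h(x)h(y)\quad\text{whenever }(\delta_x*\delta_y)(z)>0.\tag{4}$$
*If $z_1,\dots,z_r\in H$ satisfy $h(z_1)\ge2$ and $h(z_{j+1})\ge h(z_j)^2$, then $\mathrm{AM}(\ell^1(H))\ge r/6$. In particular, if $\ell^1(H)$ is amenable then $h$ is bounded.*

*Proof.* Fix $z$ and put $F(x,y)=(\delta_x*\delta_y)(z)$. Evaluating $\delta_x*\delta_y*\delta_{\bar z}$ at $e$ in two ways gives
$$\frac{F(x,y)}{h(z)}=\frac{(\delta_y*\delta_{\bar z})(\bar x)}{h(x)}\le\frac1{h(x)}.$$
The same bound holds with $h(y)$ in place of $h(x)$. Define
$$\varphi_z(x)=\begin{cases}\min\{1,h(z)/h(x)\}&\text{if }h(x)\ge\sqrt{h(z)},\\0&\text{otherwise.}\end{cases}$$
Write $F=F'+F''$, where $F'$ is the restriction of $F$ to $\{h(x)\ge h(y)\}$. By (4) and the bound above,
$$0\le F'(x,y)\le\varphi_z(x),\qquad0\le F''(x,y)\le\varphi_z(y).$$

Let $(m_\alpha)\subseteq\ell^1(H\times H)$ be an approximate diagonal bounded by $C$. Put
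$$U_\alpha(x)=\sum_y|m_\alpha(x,y)|,\qquad V_\alpha(y)=\sum_x|m_\alpha(x,y)|.$$
Convolution by $\delta_z$ is a contraction. Hence the first marginal of $|m_\alpha\cdot\delta_z|$ is at most $U_\alpha$, and the second marginal of $|\delta_z\cdot m_\alpha|$ is at most $V_\alpha$. Moreover,
$$\langle m_\alpha\cdot\delta_z,F\rangle=(\operatorname{mult}(m_\alpha)*\delta_z)(z)\to1.$$
Since $\|m_\alpha\cdot\delta_z-\delta_z\cdot m_\alpha\|_1\to0$, it follows that
$$1+o(1)=\big|\langle m_\alpha\cdot\delta_z,F'\rangle+\langle\delta_z\cdot m_\alpha,F''\rangle\big|\le\sum_x\big(U_\alpha(x)+V_\alpha(x)\big)\varphi_z(x).\tag{5}$$

We claim that $\sum_j\varphi_{z_j}(x)\le3$ for every $x$. The terms with $h(z_j)\le h(x)$ sum to at most $2$, because $h(z_{j+1})\ge2h(z_j)$. At most one further term is nonzero, because the intervals $[\sqrt{h(z_j)},h(z_j))$ are disjoint.

Summing (5) over $z=z_1,\dots,z_r$ therefore gives $r\le6C$. $\square$

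## 4. Compact groups and discrete groups

### Proof of Theorem A

In $\widehat G$, the support of $\delta_\pi*\delta_\sigma$ consists of the irreducible constituents of $\pi\otimes\sigma$. These have degree at most $d_\pi d_\sigma$, so (4) holds.

By the isomorphisms (1) and Theorems 3 and 4, amenability of either algebra implies $\sup_\pi d_\pi<\infty$. By Moore's theorem [16], a compact group with bounded degrees has an open abelian subgroup. The converse implications are the results of [4] and [5] quoted in the introduction. The estimate is Theorem 3 with $q=4$. $\square$

### Sharpness

Let $G$ be the Heisenberg group over $R=\mathbb Z/2^{r-1}\mathbb Z$, with product
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').$$
For $0\le j<r$, put $Z_j=2^jR\times2^jR\times R$ and $K_j=0\times0\times2^jR$.

The irreducible degrees are $1,2,\dots,2^{r-1}$. The irreducible representations of degree $2^j$ have traces $2^j\gamma1_{Z_j}$, where $\gamma$ runs over the linear characters of $Z_j$ that are trivial on $K_j$ and, if $j\ge1$, nontrivial on $K_{j-1}$.

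Consider the exact diagonal $\sum_\pi e_\pi\otimes e_\pi$. The terms of degree $1$ sum to a probability measure. For $j\ge1$, the terms of degree $2^j$ sum to the difference of the uniform probability measures on
$$\{(x,y)\in Z_j^2:xy\in K_j\}\quad\text{and}\quad\{(x,y)\in Z_j^2:xy\in K_{j-1}\}.$$
The first set is half of the second, so the difference has norm $1$. Thus $\tfrac35r\le\mathrm{AM}(ZL^1(G))\le r$.

### Proof of Theorem B

The finite conjugacy classes $c$ of $G$ form a commutative hypergroup $H$, with $\delta_c=1_c/|c|$ and $h(c)=|c|$. We have $\ell^1(H)=Z\ell^1(G)$. A class contained in $cc'$ has size at most $|c||c'|$, so (4) holds. Theorem 4 gives necessity.

We use four published results for the rest.

- **Neumann [19].** A group whose conjugacy classes have bounded finite size has finite commutator subgroup.
- **Schlichting, Bergman–Lenstra [7].** If $\Lambda\le\Gamma$ and the indices $[\Lambda:\Lambda\cap g\Lambda g^{-1}]$, $g\in\Gamma$, are bounded, then $\Lambda$ is commensurable with a normal subgroup of $\Gamma$.
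- **Azimifard–Samei–Spronk [6, §2].** If $N$ is the union of the finite conjugacy classes of a discrete group $G$ and $[G,N]$ is finite, then $Z\ell^1(G)$ is amenable.
- **Kepert [13].** The fixed-point algebra of a finite group of automorphisms of a commutative amenable Banach algebra is amenable.

Suppose that the finite classes of $G$ have bounded size, and let the normal subgroup $N$ be their union. Form the external semidirect product $\Gamma=N\rtimes G$. For $x\in N$, the subgroup $G\cap xGx^{-1}$ of $\Gamma$ is the centralizer of $x$ in $G$, so it has bounded index in $G$. Hence $G$ is commensurable with a normal subgroup $R$ of $\Gamma$.

The group $F_0=R\cap N$ is finite, since it meets $R\cap G$ trivially. The finite-index subgroup $R\cap G$ of $G$ acts trivially on $N/F_0$, since $[R,N]\subseteq F_0$.

Now return to $G$. By Neumann's theorem, $F=F_0[N,N]$ is a finite normal subgroup of $G$. Let $G_1$ be the kernel of the conjugation action of $G$ on $N/F$. It contains $N$ and has finite index, so the union of its finite classes is again $N$. Since $[G_1,N]\subseteq F$, the algebra $Z\ell^1(G_1)$ is amenable. Its fixed-point algebra under $G/G_1$ is $Z\ell^1(G)$, which is therefore amenable.

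The statement about FC groups follows from Neumann's theorem and its obvious converse. $\square$

## 5. Proof of Theorem C

### 5.1. Standard facts

Let $G$ have relatively compact conjugacy classes. It has a compact normal subgroup with quotient $\mathbb R^d\times D$, where $D$ is a discrete FC group (Robertson; see [14]).

Pushing forward measures gives a continuous homomorphism $ZL^1(G)\to Z\ell^1(D)$. Its range is dense, because the indicator of the preimage of $[0,1]^d\times c$ maps to a positive multiple of $1_c$. So if $ZL^1(G)$ is amenable, then $Z\ell^1(D)$ is amenable. Theorem B then shows that $[D,D]$ is finite, so $K$ is compact. **We may therefore assume from now on that $K$ is compact.**

We use the following facts from [10, 15, 17]. The intersection $K_0$ of the compact conjugation-invariant neighbourhoods of $e$ is a normal subgroup contained in $K$. All characters and all elements of $ZL^1(G)$ factor through $G/K_0$, so we may replace $G$ by $G/K_0$. After this replacement:

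- $G$ is unimodular, and its inner automorphisms have compact closure $B$ in $\operatorname{Aut}(G)$.
- Every character satisfies $\int_B\psi(x\beta(y))\,d\beta=\psi(x)\psi(y)$. Its GNS representation generates a finite factor whose trace extends $\psi$.
- The functionals $\psi(f)=\int f\psi$ given by the characters separate the points of $ZL^1(G)$.

For a central measure $\rho$, write $\psi(\rho)=\int\psi\,d\rho$. The functional equation gives
$$\int\psi(xy)\,d\rho(y)=\psi(x)\psi(\rho).\tag{6}$$
In particular, $\psi$ is multiplicative on central measures, and $\rho$ acts as the scalar $\psi(\rho)$ in the GNS representation.

Averaging over $B$ defines a contractive projection $P$ onto the central measures. It maps $L^1(G)$ onto $ZL^1(G)$ and commutes with convolution by central measures.

Let $\lambda_{xK}$ be the uniform probability measure on $xK$. It is central because $G/K$ is abelian. Put $Ef(x)=\int f\,d\lambda_{xK}$ and $\tau_xf(y)=f(x^{-1}y)$.

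### 5.2. The shape of a character

For a character $\psi$, define
$$h_\psi=\Big(\int|\psi|^2\,d\lambda_K\Big)^{-1},\qquad\mu_x=h_\psi\overline\psi\,\lambda_{xK}.$$

**Lemma 5.**

1. *There is an open subgroup $S_\psi\supseteq K$ with $\psi(\mu_x)=h_\psi E(|\psi|^2)(x)=1_{S_\psi}(x)$. In particular, $\psi$ vanishes off $S_\psi$.*
2. *For $f\in ZL^1(G)$ we have $f*\mu_x=h_\psi\overline\psi\cdot\tau_xE(f\psi)$.*
3. *$h_\psi$ is an integer. If $S_\psi$ has finite index in a subgroup $S$, then $\psi|_S$ is the normalized trace of a unitary representation of dimension at most $h_\psi[S:S_\psi]$.*

*Proof.* Let $\rho$ be a central measure carried by $yK$. The density of $\rho*\mu_x$ with respect to $\lambda_{yxK}$ is $z\mapsto h_\psi\int\psi(z^{-1}w)\,d\rho(w)$. So (6) gives
$$\rho*\mu_x=\psi(\rho)\,\mu_{yx}.\tag{7}$$

*Part 1.* Put $u(x)=\psi(\mu_x)$. Taking $\rho=\mu_y$ in (7) and applying $\psi$ gives $u(y)u(x)=u(y)u(yx)$. Thus $u(y)\ne0$ implies that $u$ is invariant under translation by $y$. Since $u(e)=1$, the function $u$ is the indicator of its own stabilizer. This subgroup contains $K$, and it is open because $u$ is continuous.

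*Part 2.* For continuous compactly supported central $f$, apply (7) to $\rho=f\lambda_{yK}$ and integrate over $y$. Such $f$ are dense in $ZL^1(G)$.

*Part 3.* By (7), $\mu_e$ is a central idempotent of $L^1(K)$. Its density is therefore $\sum_{\sigma\in O}d_\sigma\overline{\chi_\sigma}$ for a finite set $O\subseteq\widehat K$. Evaluating at $e$ gives $h_\psi=\sum_{\sigma\in O}d_\sigma^2$.

Let $\pi$ be the GNS representation of $\psi$. Since $\pi(\mu_e)=I$, only members of $O$ occur in $\pi|_K$. Hence $\dim\operatorname{span}\pi(K)\le h_\psi$. For $s\in S_\psi$, the identity $\pi(\mu_{s^{-1}})=I$ shows that $\pi(s)\in\operatorname{span}\pi(K)$. So $\mathcal M=\operatorname{span}\pi(S)$ is a C\*-algebra of dimension at most $h_\psi[S:S_\psi]$.

The subgroup $S$ contains $K$, so it is normal and $\pi(G)$ normalizes $\mathcal M$. Since $\pi(G)$ generates a factor, it permutes the simple summands of $\mathcal M$ transitively. It also preserves the trace. Hence $\mathcal M\cong M_d(\mathbb C)^{\oplus t}$, and the trace is the normalized trace of the natural representation on $\mathbb C^{td}$. Finally, $td\le\dim\mathcal M$. $\square$

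Let $S\supseteq K$ be an open subgroup. The abelian group $S/K$ satisfies the Leptin condition. Taking preimages of Leptin sets, we obtain a net of compact sets $V=VK\subseteq S$ of positive Haar measure such that
$$|sV\triangle V|/|V|\to0$$
uniformly for $s$ in compact subsets of $S$. We call this a *Leptin net* for $S$.

Any two cosets of $S\cap S_\psi$ in $S$ receive asymptotically equal shares of $V$. So Lemma 5 gives
$$\frac1{|V|}\int_V|\psi|^2=\frac{|V\cap S_\psi|}{h_\psi|V|}\longrightarrow\frac1{h_\psi[S:S\cap S_\psi]},\tag{8}$$
where $1/\infty=0$.

Suppose that $\psi|_S$ is the normalized trace of a representation $\sigma$ of dimension at most $n$. Then the limit in (8) is at least $n^{-2}$, by the mean ergodic theorem for $\sigma\otimes\bar\sigma$. Together with Lemma 5, this shows that condition 2 of Theorem C is equivalent to the following.

**(∗)** *There are an integer $b$ and open subgroups $S_1,\dots,S_\ell\supseteq K$ such that, for every character $\psi$, we have $h_\psi\le b$ and $S_\psi$ is a subgroup of index at most $b$ in some $S_i$.*

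### 5.3. Amenability implies (∗)

Choose $C>\max\{1,\mathrm{AM}(ZL^1(G))\}$ and apply Lemma 1. We suppress the index $\alpha$; all limits are taken along it. Put
$$w=EW,\qquad g_\psi=E(f^\psi\psi).$$
Then $g_\psi$ vanishes off $S_\psi$, and
$$|g_\psi|\le w,\qquad\int w\le C,\qquad\int g_\psi\to1.$$

For every central measure $\rho$ we have $\|\rho*f^\psi-\psi(\rho)f^\psi\|_1\to0$. To see this, choose $a\in ZL^1(G)$ with $\psi(a)=1$, and apply Lemma 1 to $a$ and to $\rho*a$.

Taking $\rho=\mu_s$ with $s\in S_\psi$ and using Lemma 5, we get
$$\|h_\psi\overline\psi\,\tau_sg_\psi-f^\psi\|_1\to0.\tag{9}$$
Multiplying by $\psi$ and applying $E$ gives
$$\|\tau_sg_\psi-g_\psi\|_1\to0\qquad(s\in S_\psi).\tag{10}$$

**Step 1: the numbers $h_\psi$ are bounded.** Given characters $\psi_1,\dots,\psi_r$, write $h_j=h_{\psi_j}$ and $g_j=g_{\psi_j}$. Suppose that $h_{j+1}\ge4Ch_j$ for all $j$.

The set $Y_j=\{|g_j|>w/(2C)\}$ is a union of cosets of $K$, and $\int_{Y_j}|g_j|\ge\frac12-o(1)$. At any point $x$, the numbers $h_j|g_j(x)|$ for which $x\in Y_j$ are positive and increase by factors of at least $2$. Lemma 2 gives
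$$\sum_j1_{Y_j}h_j|g_j||\psi_j|^2\le3\max_jh_j|g_j||\psi_j|.$$
By Lemma 5, the integral of the left side is $\sum_j\int_{Y_j}|g_j|$. By (9) with $s=e$, and because $|f^{\psi_j}|\le W$, the integral of the right side is at most $3C+o(1)$. Thus $r\le6C$, so the $h_\psi$ are bounded.

**Step 2: the groups $S_\psi$ are close to finitely many subgroups.** Fix integers $r>C+1$ and $L\ge\binom r2C$. Call two subgroups *close* if their intersection has index at most $L$ in each.

Suppose that $S_\psi$ and $S_{\psi'}$ are not close, say $[S_\psi:S_\psi\cap S_{\psi'}]>L$. Applying (10) to $L$ distinct cosets gives
$$\int\min(|g_\psi|,|g_{\psi'}|)\le\int_{S_\psi\cap S_{\psi'}}|g_\psi|\le C/L+o(1).$$
For nonnegative numbers, $\max_ja_j\ge\sum_ja_j-\sum_{i<j}\min(a_i,a_j)$. If $r$ of the groups $S_\psi$ were pairwise not close, integrating this inequality would give
$$C\ge r-\binom r2\frac CL\ge r-1,$$
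a contradiction. So a maximal family of pairwise non-close groups $S_\psi$ is finite. Every $S_\psi$ is close to some member of this family.

**Step 3: a common overgroup.** Fix a member $T$ of the family. If $S_\psi$ is close to $T$ and $s\in S_\psi$, then (10) gives
$$\int_{sT}w\ge\Big|\int_{s(T\cap S_\psi)}g_\psi\Big|\longrightarrow\frac1{[S_\psi:T\cap S_\psi]}\ge\frac1L.$$
The function $w$ does not depend on $\psi$. So the union of all the $S_\psi$ close to $T$ meets at most $CL$ cosets of $T$.

Each of these cosets has finite order in the abelian group $G/T$. They therefore generate a finite subgroup $S/T$. Every $S_\psi$ close to $T$ lies in $S$, with index at most $L[S:T]$. This proves (∗).

### 5.4. Condition (∗) implies amenability

We average over Leptin sets, as in Johnson's construction for group algebras [11]. We then correct by inverting a finite-valued weight, in the spirit of [4].

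If two of the $S_i$ are commensurable, replace them by their product and increase $b$. We may thus assume that no two are commensurable. Each $\psi$ then has a unique index $i(\psi)$ such that $S_\psi$ is a finite-index subgroup of $S_{i(\psi)}$.

For $V$ in a Leptin net for $S_i$, define the central probability measures
$$\Delta_V=\frac1{|V|}\int_VP\delta_x\otimes P\delta_{x^{-1}}\,dx,\qquad\omega_V=\frac1{|V|}\int_VP\delta_x*P\delta_{x^{-1}}\,dx.$$
Let $a\in ZL^1(G)$ be supported in $S_i$. We have $a*P\delta_x=\int a(s)P\delta_{sx}\,ds$ and $a*P\delta_{x^{-1}}=\int a(s)P\delta_{x^{-1}s}\,ds$. A change of variable therefore gives
$$\|(a\otimes\delta_e-\delta_e\otimes a)*\Delta_V\|\le\int|a(s)|\,\frac{|sV\triangle V|}{|V|}\,ds\to0.\tag{11}$$

The measures $\omega_V$ are carried by $K$. Pass to a subnet along which they converge weak\* to a measure $\omega_i$. Since $K$ is compact, $\omega_V*a\to\omega_i*a$ in norm for every $a\in L^1(G)$. By (8),
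$$\psi(\omega_i)=\frac1{h_\psi[S_i:S_i\cap S_\psi]}.$$

If $j=i(\psi)$, then $[S_i:S_i\cap S_\psi]$ lies between $[S_i:S_i\cap S_j]$ and $b[S_i:S_i\cap S_j]$. Also $h_\psi\in\{1,\dots,b\}$. Hence the vector $(\psi(\omega_1),\dots,\psi(\omega_\ell))$ takes only finitely many values.

This vector determines $j$. Indeed, $\psi(\omega_i)\ne0$ exactly when $[S_i:S_i\cap S_j]<\infty$. If two characters with indices $j$ and $j'$ have the same vector, then $S_j$ and $S_{j'}$ are commensurable, so $j=j'$.

By interpolation, there are polynomials $p_i$ and $\nu_i$ in $\omega_1,\dots,\omega_\ell$ such that
$$\big(\psi(p_i),\psi(\nu_i)\big)=\begin{cases}\big(1,\,1/\psi(\omega_i)\big)&\text{if }i=i(\psi),\\(0,0)&\text{otherwise.}\end{cases}$$
These are central measures on $K$. Since characters separate points, for every $a\in ZL^1(G)$ we have
$$p_i*p_i*a=p_i*a,\qquad\nu_i*p_i*a=\nu_i*a,\qquad\sum_i\nu_i*p_i*\omega_i*a=a.\tag{12}$$
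For the same reason $p_i*(a1_{G\setminus S_i})=0$. So $a_i=p_i*a$ is supported in $S_i$.

Let the $V_i$ run independently through their nets, and put
$$M=\sum_i(\nu_i\otimes p_i)*\Delta_{V_i}.$$
Then $\|M\|\le\sum_i\|\nu_i\|\|p_i\|$. By (11) and (12),
$$(a\otimes\delta_e-\delta_e\otimes a)*M=\sum_i(\nu_i\otimes p_i)*(a_i\otimes\delta_e-\delta_e\otimes a_i)*\Delta_{V_i}\to0.$$

Let $(u_\beta)$ be a bounded approximate identity for $ZL^1(G)$, obtained by applying $P$ to one for $L^1(G)$. Since $P$ is a contractive projection, $ZL^1(G)\widehat\otimes ZL^1(G)$ is isometrically the space of $B\times B$-invariant functions in $L^1(G\times G)$.

The net $(u_\beta\otimes u_\beta)*M$ lies in this space. It is bounded and asymptotically commutes with $ZL^1(G)$. Its image under multiplication is
$$u_\beta*u_\beta*\sum_i\nu_i*p_i*\omega_{V_i},$$
which is an approximate identity by (12). So the net is a bounded approximate diagonal, and Theorem C is proved. $\square$
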